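# Large-data scattering in the trace class for the one-dimensional Hartree–Fock equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malézé showed that small, regular, localized solutions of the one-dimensional Hartree–Fock equation scatter to free waves. We remove all three assumptions for repulsive interactions with a finite first moment: every nonnegative trace-class datum scatters in trace norm. For interactions of arbitrary sign with a finite first moment, smallness of the trace suffices, and no lower moment would do. We also construct wave operators on $\Sigma=H^{1,0}\cap H^{0,1}$ for every finite measure. They are complete for small data, and for all data in the repulsive case above. The main tool is a finite-difference interaction Morawetz estimate at $L^2$ regularity.

## 1. Introduction

### 1.1. Setting

Let $w$ be a real, even, finite Borel measure on $\mathbb R$, with total variation $\|w\|$. Put
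$$W=\int|z|\,|w|(dz).$$
We call $w$ **repulsive** if it has a nonnegative integrable density that is nonincreasing on $(0,\infty)$. The density may be unbounded or discontinuous.

Let $\mathfrak h$ be a separable complex Hilbert space. Inner products are antilinear in the first slot. For $X:\mathbb R\times\mathbb R\to\mathfrak h$ we study
$$i\partial_tX+\Delta X=N(X),\tag{1.1}$$
$$N(X)(x)=\int\Big(|X(x+z)|^2X(x)-\langle X(x+z),X(x)\rangle X(x+z)\Big)\,w(dz).$$
For $\mathfrak h=L^2(\Omega)$ this is the random-field Hartree–Fock equation of [M]. It is globally well posed in $L^2$ (see §2).

Write $X=\sum u_ne_n$ in an orthonormal basis of $\mathfrak h$. Then $\gamma_X=\sum|u_n\rangle\langle u_n|$ solves
$$i\partial_t\gamma=[-\Delta+w*\rho_\gamma-\mathcal X_\gamma,\gamma],\tag{1.2}$$
where $\rho_\gamma(x)=\gamma(x,x)$ and $\mathcal X_\gamma$ has kernel $w(x-y)\gamma(x,y)$.

Every trace-class $\gamma_0\ge0$ equals $\gamma_{X_0}$ for some $X_0\in L^2(\mathbb R;\ell^2)$, and $\operatorname{Tr}\gamma_0=\|X_0\|_2^2$. Two choices of $X_0$ differ by an isometry between subspaces of $\mathfrak h$, and such isometries commute with (1.1). Thus $\gamma_{X(t)}$ depends only on $\gamma_0$. This is what we mean by the solution of (1.2). We also have
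$$\|\gamma_X-\gamma_Y\|_{\mathfrak S^1}\le(\|X\|_2+\|Y\|_2)\|X-Y\|_2.\tag{1.3}$$
Finally, set $\|u\|_\Sigma^2=\|u\|_2^2+\|u'\|_2^2+\|xu\|_2^2$.

### 1.2. Previous results

To my knowledge, the best one-dimensional result is Malézé's [M, Theorem 1.2]. It states that, for a finite measure $w$ and data **small in $\Sigma$**, the profile $e^{-it\Delta}X(t)$ converges at a power rate in $H^{\theta,0}\cap H^{0,\theta}\cap\mathcal FL^\infty$, for $\theta<1$.

Kawamoto, Lee, Yang and You [KLYY] recently proved infinite-rank modified scattering for the Coulomb interaction in dimensions $d\ge2$, and linear scattering for short-range interactions. Their data are also small and localized.

Large-data Hartree–Fock scattering is known for finitely many orbitals and power potentials in higher dimensions. Wada [Wa] treats weighted data, and Tarulli and Venkov [TV] treat $H^1$ data for $d\ge3$.

For scalar defocusing cubic equations on the line, Ifrim and Tataru [IT] proved global $L^6$ and bilinear bounds for small nonlocalized $L^2$ data, and by scaling for large data in the case of cubic NLS. These bounds do not give convergence to free waves. Their defocusing hypothesis also fails here, since $N$ vanishes on plane waves.

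### 1.3. New results

**Theorem 1 (no weights, no regularity).** There is an absolute constant $c_0>0$ with the following property. Let $W<\infty$, $X_0\in L^2$ and $M=\|X_0\|_2^2$. Assume either

* **(a)** $MW\le c_0$, with no sign condition on $w$; or
* **(b)** $w$ is repulsive, with no restriction on $M$.

Then there are $X_\pm\in L^2$ such that $\|X(t)-e^{it\Delta}X_\pm\|_2\to0$ as $t\to\pm\infty$. Consequently, for every trace-class $\gamma_0\ge0$ satisfying (a) or (b) with $M=\operatorname{Tr}\gamma_0$, there are $\gamma_\pm$ such that
$$\|\gamma(t)-e^{it\Delta}\gamma_\pm e^{-it\Delta}\|_{\mathfrak S^1}\to0\qquad(t\to\pm\infty).$$
Moreover,
$$\|X\|_{L^6(\mathbb R^2)}^6\le CM^3\big(1+M^2W^2(1+M\|w\|R)\big).\tag{1.4}$$
Here $R=0$ in case (a). In case (b), $R\ge0$ is any number with $M^2W\int_{|z|>R}|z|\,w(dz)\le c_0^2$.

**Theorem 2 (the endpoint $\theta=1$ and asymptotic completeness).** Let $w$ be any real, even, finite measure.

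1. For every $X_+\in\Sigma$ there is a unique solution $X\in C(\mathbb R;\Sigma)$ with $e^{-it\Delta}X(t)\to X_+$ in $\Sigma$ as $t\to+\infty$. Write $\Omega_+X_+=X(0)$.
2. There is an absolute $c_1>0$ such that every $X_0$ with $\|w\|\,\|X_0\|_\Sigma^2\le c_1$ lies in the range of $\Omega_+$.
3. If $w$ is repulsive and $W<\infty$, then $\Omega_+:\Sigma\to\Sigma$ is a bijection.

For the solutions in part 1, let $K=\sup_{t\ge0}\|e^{-it\Delta}X(t)\|_\Sigma$. Then for $t\ge1$,
$$\|X(t)\|_\infty\le Kt^{-1/2},\qquad \|e^{-it\Delta}X(t)-X_+\|_2\le CK^3\omega(t),\tag{1.5}$$
where $\omega(t)=\int\min(1,|z|/t)\,|w|(dz)$. The same statements hold for negative times.

Suppose $\int|z|^\alpha|w|(dz)<\infty$ for some $\alpha\in(0,1]$. Then $\omega(t)=O(t^{-\alpha})$, and interpolation with the $\Sigma$ bound gives power rates in the norms of [M].

**Proposition 3 (sharpness).** Let $\dim\mathfrak h\ge2$.

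1. There is an absolute $C_*$ with the following property. If $w\le0$ and $ML\,|w|([L,2L])>C_*$ for some $L>0$, then some Schwartz datum of mass $M$ does not scatter in $L^2$.
2. Let $w(z)=(e+|z|)^{-1}\log^{-2}(e+|z|)$, and let $X_+\in\Sigma$ satisfy $\operatorname{rank}\gamma_{X_+}\ge2$. Then the solution in Theorem 2(1) obeys $\|e^{-it\Delta}X(t)-X_+\|_2\ge c/\log t$ for large $t$, with $c>0$. Such solutions can be arbitrarily small in $\Sigma$.

Taking $w=-\delta_L-\delta_{-L}$ in part 1 shows that the threshold in Theorem 1(a) has the right order, and that the sign in (b) is needed. For $w=-\langle z\rangle^{-p}$ with $1<p<2$, there are nonscattering solutions of every positive mass. So the first moment in (a) cannot be replaced by a lower one.

Part 2 shows that the power rate stated in the 2024 arXiv version of [M] cannot hold for every finite measure. In Lemma 3.1 there, the factor $\hat w$ is omitted when the weights are distributed; a positive moment of $w$ repairs that step. Theorem 2(2) shows that scattering itself needs no moment.

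### 1.4. Method

Interaction Morawetz estimates originate in [CKSTT]. Our identity is a finite-difference version of the bilinear virial identity of Planchon and Vega [PV]. Seeking $L^2$-level bilinear bounds uniformly in a relative translation is an idea from [IT]. The favorable sign of monotone potentials in the classical identity is used in [GV, TV].

The new point is that the Hartree–Fock nonlinearity factors through a bilinear expression which the finite-difference identity controls. For repulsive $w$, the errors can be absorbed at short distances whatever the mass.

## 2. Preliminaries

Constants implicit in $\lesssim$ are absolute. Write $\tau_\eta u=u(\cdot+\eta)$, $\delta_zu=\tau_zu-u$ and $\rho_u=|u|^2$.

**Cauchy theory.** The Strichartz estimate $\|e^{it\Delta}f\|_{L^6(\mathbb R^2)}\lesssim\|f\|_2$ extends to $\mathfrak h$-valued $f$ by Minkowski's inequality. With $L^6$ norms on $I\times\mathbb R$, Hölder's inequality gives
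$$\|N(u)-N(v)\|_{L^1(I;L^2)}\lesssim\|w\|\,|I|^{1/2}(\|u\|_{L^6}+\|v\|_{L^6})^2\|u-v\|_{L^6}.$$
Also, $\langle X(x),N(X)(x)\rangle$ is real. The standard theory of cubic NLS [Ts, Ca] therefore applies without change and gives the following.

* Each $L^2$ datum has a unique global solution in $C(\mathbb R;L^2)\cap L^6_{\rm loc}(\mathbb R;L^6)$, and its mass is conserved.
* For compact $I$, the solution depends continuously on the datum in $C(I;L^2)\cap L^6(I\times\mathbb R)$, hence in $L^4(I\times\mathbb R)$.
* The flow preserves $H^1$, $\Sigma$ and the Schwartz class $\mathcal S$, and is continuous on $H^1$ and $\Sigma$. No moment of $w$ is needed, because weights fall on the factor $X(x)$ in $N(X)(x)$.

**Factorization.** Define the $\mathfrak h\otimes\mathfrak h$-valued function
$$B_z(u,v)(x)=u(x+z)\otimes v(x)-u(x)\otimes v(x+z).$$
Let $S$ swap the two tensor factors, so that $B_z(v,u)=-SB_z(u,v)$. For $e\in\mathfrak h$,
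$$\langle e,N(X)(x)\rangle=-\int\langle e\otimes X(x+z),B_z(X,X)(x)\rangle\,w(dz).\tag{2.1}$$
Take $e=u(x)$, integrate in $x$, and average with the substitution $(x,z)\mapsto(x+z,-z)$. Since $w$ is even,
$$\langle u,N(X)\rangle_{L^2}=\frac12\int\langle B_z(u,X),B_z(X,X)\rangle_{L^2}\,w(dz).\tag{2.2}$$
The conserved energy of an $H^1$ solution is
$$H=\|X'\|_2^2+P,\qquad P=\frac14\int\|B_z(X,X)\|_2^2\,w(dz).$$

**Christ–Kiselev lemma** ([CK]; see [Ta, Lemma 2.4]). Let $\mathcal K(t,s)$ be a continuous family of bounded operators between Banach spaces $E$ and $F$. Suppose $G\mapsto\int_I\mathcal K(t,s)G(s)\,ds$ has norm $A$ from $L^2(I;E)$ to $L^6(I;F)$. Then the same integral restricted to $s<t$ has norm $\lesssim A$.

## 3. A finite-difference Morawetz inequality

Let $I$ be a compact interval. For $u\in C^1(I;\mathcal S)$ put $f=(i\partial_t+\Delta)u$ and
$$g_u(x,h)=\langle u(x-\tfrac h2),u(x+\tfrac h2)\rangle,\qquad m_u(x,h)=\int\operatorname{sgn}(x-y)\,g_u(y,h)\,dy,$$
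$$s_u(x,h)=-i\langle u(x-\tfrac h2),f(x+\tfrac h2)\rangle+i\langle f(x-\tfrac h2),u(x+\tfrac h2)\rangle.$$
Then
$$\partial_tg_u=2i\partial_x\partial_hg_u+s_u,\qquad \partial_xm_u=2g_u,\qquad |m_u|\le\|u\|_2^2.$$
For two such functions define
$$E_h(u,v)=\operatorname{Im}\int s_u\overline{m_v}\,dx,\qquad D_h(u,v)=2\int\rho_u\rho_v\,dx-2\operatorname{Re}\int g_u\overline{g_v}\,dx.$$

**Lemma 4.** For $z>0$,
$$\int_ID_z(u,v)\,dt\le z\sup_I\|u\|_2^2\|v\|_2^2-\frac12\int_0^z\!\!\int_I\big(E_h(u,v)+E_h(v,u)\big)\,dt\,dh.\tag{3.1}$$
Also $D_z(u,u)\ge0$, and
$$\|B_z(u,v)\|_2^2\le D_z(u,v)+D_z(u,u)^{1/2}D_z(v,v)^{1/2}.\tag{3.2}$$

*Proof.* Let
$$\mathcal M_h=\int g_u\overline{m_v}\,dx=-\int m_u\overline{g_v}\,dx.$$
Then $|\mathcal M_h|\le\|u\|_2^2\|v\|_2^2$. Integration by parts in $x$ gives
$$\partial_t\mathcal M_h=-4i\,\partial_h\int g_u\overline{g_v}\,dx+\int s_u\overline{m_v}\,dx-\int m_u\overline{s_v}\,dx.$$
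Hence
$$\partial_t\operatorname{Im}\mathcal M_h=2\partial_hD_h(u,v)+E_h(u,v)+E_h(v,u).$$
Integrating over $I\times[0,z]$ and using $D_0=0$ proves (3.1).

Expanding $|B_z(u,v)|^2$ gives
$$D_z(u,v)=\|B_z(u,v)\|_2^2+\int\delta_z\rho_u\,\delta_z\rho_v\,dx.\tag{3.3}$$
In particular $\|\delta_z\rho_u\|_2^2\le D_z(u,u)$. Now (3.2) follows from Cauchy–Schwarz. ∎

**Notation for §§4–5.** Replacing $(X,w)$ by $(M^{-1/2}X,Mw)$, we assume $M=1$. Let $X$ be a Schwartz solution, and let $\|\cdot\|_I$ be the $L^2(I\times\mathbb R)$ norm. Set
$$a^2=\sup_{z>0,\ \eta\in\mathbb R}\frac1z\int_ID_z(X,\tau_\eta X)\,dt,\qquad b(z)=\sup_{\eta,\eta'}\|B_z(\tau_\eta X,\tau_{\eta'}X)\|_I,$$
$$\sigma=\|X\|_{L^6(I\times\mathbb R)},\qquad Q=Q(I)=\int\|B_z(X,X)\|_I^2\,|w|(dz).$$
These quantities are finite. For $a$, note that (3.3) and the $H^1$ bound on $I$ give $D_z=O(\min(z^2,1))$, uniformly in $\eta$.

The function $b$ is even and bounded. By (3.2) and the identity
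$$B_{z+z'}(u,v)=B_{z'}(\tau_zu,v)+B_z(u,\tau_{z'}v),$$
we have
$$b(z)^2\le2a^2|z|,\qquad b(z+z')\le b(z)+b(z').\tag{3.4}$$
Translates of $X$ are solutions, and $E_h(\tau_\eta X,X)=E_h(X,\tau_{-\eta}X)$.

## 4. The interaction energy controls scattering

In this section $W<\infty$ and $w$ has arbitrary sign. Put $q=(WQ)^{1/2}$.

**Lemma 5.** If $v\in C^1(I;\mathcal S)$ and $\|v(t)\|_2=1$ on $I$, then for every $h$,
$$\int_I|E_h(X,v)|\,dt\lesssim q\big(a+\sigma^2\|v\|_{L^6(I\times\mathbb R)}\big).$$

*Proof.* After translating $x$, we see that $|E_h(X,v)|$ is at most a sum of two terms $|\langle\mu\,\tau_{\pm h}X,N(X)\rangle_{L^2}|$. In each, $\mu$ is a translate of $m_v$ or of $\overline{m_v}$.

With norms on $I\times\mathbb R$, we have $|\mu|\le1$ and
$$\|\delta_z\mu\|_{L^3}\le|z|\,\|\partial_x\mu\|_{L^3}\le2|z|\,\|v\|_{L^6}^2.$$
Interpolating with $|\delta_z\mu|\le2$ gives $\|\delta_z\mu\|_{L^6}\le2|z|^{1/2}\|v\|_{L^6}$. Since
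$$B_z(\mu u,X)=\mu B_z(u,X)+(\delta_z\mu)\,\tau_zu\otimes X,$$
Hölder's inequality and (3.4) give
$$\|B_z(\mu\,\tau_{\pm h}X,X)\|_I\lesssim|z|^{1/2}\big(a+\sigma^2\|v\|_{L^6}\big).$$
Insert this in (2.2) and apply Cauchy–Schwarz with respect to $dt\,dx\,|w|(dz)$. ∎

**Proposition 6.** There is an absolute $C_0$ such that, for every $I=[t_1,t_2]$,
$$a^2+\sigma^6\le C_0(1+WQ),\tag{4.1}$$
$$\|e^{-it_2\Delta}X(t_2)-e^{-it_1\Delta}X(t_1)\|_2\le C_0\,q(1+q).\tag{4.2}$$

*Proof.* Lemmas 4 and 5, applied to $(X,\tau_\eta X)$, give
$$a^2\lesssim1+q(a+\sigma^3).\tag{4.3}$$

Next let $Y=e^{it\Delta}Y_0$, with $Y_0\in\mathcal S$ and $\|Y_0\|_2=1$. Then $s_Y=0$ and $\|Y\|_{L^6}\lesssim1$. The same lemmas give
$$\int_ID_z(Y,Y)\,dt\le z,\qquad \int_ID_z(Y,X)\,dt\lesssim z\big(1+q(a+\sigma^2)\big).$$
By (3.2),
$$\|B_z(Y,X)\|_I^2\lesssim|z|\,\ell^2,\qquad\text{where }\ \ell^2=1+a+q(a+\sigma^2).\tag{4.4}$$

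Let $\mathcal H=L^2(dx\,|w|(dz);\mathfrak h\otimes\mathfrak h)$. Define bounded operators $T(s):L^2\to\mathcal H$ by
$$(T(s)u)(x,z)=B_z(u,X(s))(x).$$
By (4.4), density and duality, every $G\in L^2(I;\mathcal H)$ satisfies
$$\Big\|\int_Ie^{-is\Delta}T(s)^*G(s)\,ds\Big\|_2\lesssim W^{1/2}\ell\,\|G\|_{L^2(I;\mathcal H)}.$$
The Strichartz estimate and the Christ–Kiselev lemma give the same bound for the $L^6(I\times\mathbb R)$ norm of $\int_{t_1}^te^{i(t-s)\Delta}T(s)^*G(s)\,ds$. (To make the kernel continuous, insert a frequency cutoff and then remove it by Fatou's lemma.)

By (2.2), $N(X)=\frac12T^*G$ with $G=\frac{dw}{d|w|}B_z(X,X)$, and $\|G\|_{L^2(I;\mathcal H)}^2=Q$. Duhamel's formula therefore yields
$$\sigma\lesssim1+q\ell,\qquad \|e^{-it_2\Delta}X(t_2)-e^{-it_1\Delta}X(t_1)\|_2\lesssim q\ell.\tag{4.5}$$

Suppose first that $q\le1$. Then (4.3) gives $a\lesssim1+\sigma^{3/2}$. Hence $\ell\lesssim1+\sigma$, and (4.5) gives $\sigma\lesssim1+q\sigma$. So there is an absolute $q_0>0$ such that $\sigma\lesssim1$ whenever $q\le q_0$.

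In general, $Q$ and $\sigma^6$ are additive in the interval. Split $I$ into at most $1+q^2/q_0^2$ intervals, on each of which $WQ\le q_0^2$. Summing gives $\sigma^6\lesssim1+q^2$.

Returning to (4.3) on all of $I$, we get $a\lesssim1+q$, and then $\ell\lesssim1+q$. This proves (4.1), and (4.2) follows from (4.5). ∎

## 5. Repulsive interactions and the proof of Theorem 1

The next estimate is the key to large data. It needs neither smallness nor a moment of $w$.

**Proposition 7.** If $w$ is repulsive and $M=1$, then for every $I$ and $z$,
$$b(z)^2\le4|z|\,(1+32\|w\|\,|z|).\tag{5.1}$$

*Proof.* If $w=0$, this follows from Lemma 4. Otherwise put
$$\varepsilon=\frac1{32\|w\|},\qquad\beta=\sup_{|z|\le\varepsilon}b(z)<\infty.$$
We claim that, for $v=\tau_\eta X$ and $0<h\le\varepsilon$,
$$\int_IE_h(X,v)\,dt\ge-8\|w\|\beta^2.\tag{5.2}$$

*Step 1: decomposition.* Set
$$\Psi(x,y)=X(x)\otimes X(y)-X(y)\otimes X(x),$$
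$$\Phi(x,y)=\langle\Psi(x-\tfrac h2,y),\Psi(x+\tfrac h2,y)\rangle.$$
Since $\Psi(y+r,y)=B_r(X,X)(y)$, its norm in $L^2(dt\,dy)$ is at most $b(r)$.

By (2.1) and $S\Psi=-\Psi$,
$$\langle X(x'),N(X)(x)\rangle=\frac12\int w(x-y)\langle\Psi(x',y),\Psi(x,y)\rangle\,dy.$$
Write $m=m_v(\cdot,h)$ and $w_h(r)=w(r-\frac h2)-w(r+\frac h2)$. Then $s_X=\frac i2\int w_h(x-y)\Phi(x,y)\,dy$, so
$$E_h(X,v)=\frac12\operatorname{Re}\iint w_h(x-y)\,\Phi(x,y)\,\overline{m(x)}\,dx\,dy.$$

The function $w_h$ is odd, and it is nonnegative on $(0,\infty)$. Exchange $x$ and $y$ in the region $x-y<-h$, and use $m(x)-m(y)=2\int_y^xg_v(p,h)\,dp$. This gives $E_h(X,v)=E^{(1)}+E^{(2)}+E^{(3)}$, where
$$E^{(1)}=\frac12\operatorname{Re}\iint_{|x-y|\le h}w_h(x-y)\,\Phi(x,y)\,\overline{m(x)}\,dx\,dy,$$
$$E^{(2)}=\frac12\operatorname{Re}\iint_{x-y>h}w_h(x-y)\big(\Phi(x,y)-\Phi(y,x)\big)\overline{m(y)}\,dx\,dy,$$
$$E^{(3)}=\iint_{x-y>h}w_h(x-y)\int_y^x\operatorname{Re}\big(\Phi(x,y)\overline{g_v(p,h)}\big)\,dp\,dx\,dy.$$

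*Step 2: the term $E^{(1)}$.* For $|r|\le h$, one of the numbers $|r\pm\frac h2|$ is at most $\varepsilon$ and the other is at most $2\varepsilon$. By subadditivity, $b(r-\frac h2)b(r+\frac h2)\le2\beta^2$. Since $|m|\le1$ and $\|w_h\|_{L^1}\le2\|w\|$,
$$\int_I|E^{(1)}|\,dt\le2\|w\|\beta^2.$$

*Step 3: the term $E^{(2)}$.* Fix $r=x-y>h$. By antisymmetry of $\Psi$,
$$\Phi(y,x)=\langle\Psi(x,y-\tfrac h2),\Psi(x,y+\tfrac h2)\rangle.$$
For $\theta=\pm h/2$, put
$$A_\theta=\Psi(x+\theta,y)-\Psi(x,y+\theta)=(1-S)B_\theta(\tau_rX,X)(y).$$
Its $L^2(dt\,dy)$ norm is at most $2\beta$. We have
$$\Phi(x,y)-\Phi(y,x)=\langle A_{-h/2},\Psi(x+\tfrac h2,y)\rangle+\langle\Psi(x,y-\tfrac h2),A_{h/2}\rangle.$$
By subadditivity, $b(r+\frac h2)\le(\frac rh+\frac32)\beta\le\frac{5r}{2h}\beta$. Thus the $L^1(dt\,dy)$ norm of this difference is at most $10\beta^2r/h$.

For $L>2h$,
$$\int_h^Lr\,w_h(r)\,dr=\int_{h/2}^{L-h/2}(s+\tfrac h2)w(s)\,ds-\int_{3h/2}^{L+h/2}(s-\tfrac h2)w(s)\,ds\le2h\int_0^\infty w=h\|w\|.$$
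Therefore
$$\int_I|E^{(2)}|\,dt\le5\|w\|\beta^2.$$

*Step 4: the term $E^{(3)}$.* Put $\alpha_\pm=\Psi(x\pm\frac h2,y)\otimes v(p\mp\frac h2)$. Then
$$\operatorname{Re}\big(\Phi(x,y)\overline{g_v(p,h)}\big)=\operatorname{Re}\langle\alpha_-,\alpha_+\rangle\ge-\tfrac14|\alpha_+-\alpha_-|^2.$$
The tensor $\alpha_+-\alpha_-$ is the difference of two permutations of $\Theta(x,p)\otimes X(y)$, where
$$\Theta(x,p)=X(x+\tfrac h2)\otimes v(p-\tfrac h2)-X(x-\tfrac h2)\otimes v(p+\tfrac h2).$$
So the real part above is at least $-|X(y)|^2|\Theta(x,p)|^2$.

Write $p=x-\lambda$ with $0<\lambda<r=x-y$. Then
$$\Theta(x,x-\lambda)=B_h(X,\tau_{-\lambda}v)(x-\tfrac h2).$$
Since $r>h$, monotonicity gives $0\le w_h(r)\le w(r/2)\le w(\lambda/2)$. Integrating in $y$ and using $M=1$, we obtain
$$\int_IE^{(3)}\,dt\ge-b(h)^2\int_0^\infty w(\lambda/2)\,d\lambda\ge-\|w\|\beta^2.$$
Steps 2–4 prove (5.2).

*Step 5: absorption.* By (3.1) and (5.2), for $0<z\le\varepsilon$ and all $\eta$,
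$$\int_ID_z(X,\tau_\eta X)\,dt\le z(1+8\|w\|\beta^2).$$
Then (3.2) gives $b(z)^2\le2z(1+8\|w\|\beta^2)$. Taking the supremum yields $\beta^2\le2\varepsilon+\beta^2/2$, so $\beta^2\le4\varepsilon$. It follows that $b(z)^2\le4z$ for $0<z\le\varepsilon$.

For general $z>0$, take $n=\lceil z/\varepsilon\rceil$. Subadditivity gives $b(z)^2\le n^2b(z/n)^2\le4nz$, which implies (5.1). ∎

**Proof of Theorem 1.** Normalize $M=1$, and set $c_0=(4C_0)^{-1/2}$ and $W_R=\int_{|z|>R}|z|\,|w|(dz)$. In both cases $WW_R\le c_0^2$.

First let $X_0\in\mathcal S$, and split the integral defining $Q(I)$ at $|z|=R$. The inner part vanishes in case (a), since $B_0=0$. In case (b) it is bounded by Proposition 7. For the outer part use (3.4) and (4.1). This gives
$$Q\le4W(1+32\|w\|R)+2C_0W_R(1+WQ).$$
Since $2C_0W_RW\le\frac12$ and $Q<\infty$,
$$Q(I)\lesssim W(1+\|w\|R)\qquad\text{for every compact }I.\tag{5.3}$$

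Now approximate any $L^2$ datum by Schwartz data of the same mass. The quantity $Q(I)$ is continuous under convergence in $L^4(I\times\mathbb R)$. Hence (5.3), (4.2) and the bound on $\sigma$ in (4.1) pass to the limit. Undoing the normalization gives (1.4).

By (5.3), $Q(\mathbb R)<\infty$. Thus $Q([t_1,t_2])\to0$ as $t_1,t_2\to+\infty$, and likewise at $-\infty$. By (4.2), $e^{-it\Delta}X(t)$ converges in $L^2$ in both time directions. The statement for $\gamma$ follows from (1.3). ∎

## 6. Proof of Theorem 2

By time reversal it suffices to treat positive times. Let
$$J=x+2it\partial_x=e^{it\Delta}xe^{-it\Delta},$$
$$\|u\|_{\Sigma_t}^2=\|e^{-it\Delta}u\|_\Sigma^2=\|u\|_2^2+\|u'\|_2^2+\|Ju\|_2^2.$$
For a solution $X$, write $U(t)=e^{-it\Delta}X(t)$ and $n(t)=\|X(t)\|_{\Sigma_t}^2$.

### 6.1. A bound integrable in time, uniformly in $z$

For $t>0$ put $\tilde u=e^{-ix^2/4t}u$. Then $\|\tilde u'\|_2=\|Ju\|_2/2t$, and therefore
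$$\|u\|_\infty^2\le\frac{\|u\|_2\|Ju\|_2}{2t},\qquad\|\delta_z\tilde u\|_2\le\frac{|z|\,\|Ju\|_2}{2t},\qquad\|\delta_z\tilde u\|_\infty\le\frac{|z|^{1/2}\|Ju\|_2}{2t}.\tag{6.1}$$
Also, pointwise,
$$|B_z(u,u)|=|B_z(\tilde u,\tilde u)|\le2|u|\,|\delta_z\tilde u|.\tag{6.2}$$

Define $k(t,z)=1$ for $0\le t<1$, and
$$k(t,z)=t^{-1}\min(|z|/t,\ t/|z|)^{1/2}\qquad(t\ge1).$$
We claim that
$$\|B_z(u,u)\|_\infty\lesssim k(t,z)\|u\|_{\Sigma_t}^2.\tag{6.3}$$
Normalize $\|u\|_{\Sigma_t}=1$. For $t<1$ the claim follows from Sobolev embedding. For $t\ge1$ and $|z|\le t$ it follows from (6.1) and (6.2).

For $|z|>t\ge1$, one of the points $x$, $x+z$ has modulus at least $|z|/2$. Call it $x_0$. Since $\|xu\|_2\le3t$,
$$|u(x_0)|^2\le2\|u\|_{L^2(|x|\ge|z|/2)}\|\tilde u'\|_2\le6/|z|.$$
At the other point, $|u|\le t^{-1/2}$. This proves (6.3).

Since $\int_0^\infty k(t,z)\,dt\le5$ for all $z$, the functions
$$\Lambda(t)=\int k(t,z)\,|w|(dz),\qquad\Lambda_*(t)=\int_t^\infty\Lambda(s)\,ds$$
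satisfy $\Lambda_*(0)\le5\|w\|$ and $\Lambda_*(t)\to0$ as $t\to\infty$.

In (2.1), use the bound $\|u\|_\infty\|B_z(u,u)\|_2$ for $|z|\le t$ and the bound $\|u\|_2\|B_z(u,u)\|_\infty$ for $|z|>t$. For $t\ge1$ this gives
$$\|N(u)\|_2\lesssim\|u\|_{\Sigma_t}^3\ t^{-1}\int\min\big(|z|/t,\ (t/|z|)^{1/2}\big)\,|w|(dz).$$
Consequently, if $t\ge1$ and $n\le K^2$ on $[t,\infty)$, then
$$\int_t^\infty\|\partial_sU(s)\|_2\,ds\lesssim K^3\omega(t).\tag{6.4}$$
Here $\omega(t)\to0$ by dominated convergence. Estimates (6.1) and (6.4) give (1.5).

### 6.2. Energy estimates

Let $DN(X)Y=\frac d{d\theta}N(X+\theta Y)|_{\theta=0}$, with $\theta$ real. By (2.2),
$$\langle Y,DN(X)Y\rangle=\frac12\int\Big(\langle B_z(Y,X),(1-S)B_z(Y,X)\rangle+\langle B_z(Y,Y),B_z(X,X)\rangle\Big)w(dz),$$
with $L^2$ inner products. The first term is real, and $\|B_z(Y,Y)\|_1\le2\|Y\|_2^2$. By (6.3), there is an absolute $C_1$ such that
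$$2\,|\operatorname{Im}\langle Y,DN(X)Y\rangle|\le C_1\Lambda(t)\|X\|_{\Sigma_t}^2\|Y\|_2^2.\tag{6.5}$$

The map $N$ commutes with translations and with multiplication by $e^{i\theta x}$. Hence, for a solution $X\in C(\mathbb R;\Sigma)$, both $Y=\partial_xX$ and $Y=iJX$ solve
$$(i\partial_t+\Delta)Y=DN(X)Y.$$
The right side lies in $C(\mathbb R;L^2)$. Thus (6.5) and mass conservation give $|n'|\le C_1\Lambda n^2$. For $X\ne0$ it follows that
$$\Big|\frac1{n(t)}-\frac1{n(s)}\Big|\le C_1\Lambda_*(\min(s,t))\qquad(s,t\ge0).\tag{6.6}$$

Next let $X_1,X_2$ be solutions whose $\Sigma_t$ norms are at most $K$ on $[T,\infty)$. Write
$$N(X_1)-N(X_2)=\int_0^1DN\big(\theta X_1+(1-\theta)X_2\big)(X_1-X_2)\,d\theta.$$
Then (6.5) and Gronwall's inequality give
$$\|(X_1-X_2)(t)\|_2^2\le e^{C_1K^2\Lambda_*(T)}\|(X_1-X_2)(s)\|_2^2\qquad(s,t\ge T).\tag{6.7}$$
Letting $s\to\infty$ shows that two solutions with bounded $n$ and the same $L^2$ limit of $U$ coincide.

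### 6.3. Parts 1 and 2

Let $\kappa=\|X_+\|_\Sigma>0$, the case $X_+=0$ being trivial. Choose $T\ge0$ with $C_1\kappa^2\Lambda_*(T)\le\frac12$. For $s\ge\max(T,1)$, let $X^s$ be the solution with $X^s(s)=e^{is\Delta}X_+$. By (6.6), for $t\ge T$,
$$\|X^s(t)\|_{\Sigma_t}^2\le\frac{\kappa^2}{1-C_1\kappa^2\Lambda_*(\min(s,t))}\le2\kappa^2.$$

For $s'>s$, (6.4) gives $\|X^{s'}(s)-X^s(s)\|_2\lesssim\kappa^3\omega(s)$. By (6.7), $X^s(T)$ converges in $L^2$ as $s\to\infty$. Let $X$ be the solution with this limit as its value at time $T$.

Continuous dependence and weak lower semicontinuity give
$$n(t)\le\frac{\kappa^2}{1-C_1\kappa^2\Lambda_*(t)}\qquad(t\ge T),\tag{6.8}$$
so $X\in C(\mathbb R;\Sigma)$. Applying (6.4) to $X^s$ and letting $s\to\infty$ gives $\|U(t)-X_+\|_2\lesssim\kappa^3\omega(t)$ for $t\ge\max(T,1)$.

Thus $U(t)\rightharpoonup X_+$ in $\Sigma$. By (6.8), $\limsup\|U(t)\|_\Sigma\le\|X_+\|_\Sigma$, so the convergence is strong. Uniqueness was shown in §6.2. This proves part 1.

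We also obtain a criterion:

> If $n$ is bounded on $[0,\infty)$, then $X(0)$ lies in the range of $\Omega_+$.

Indeed, by (6.4) the profile has an $L^2$ limit $X_+$, and $X_+\in\Sigma$ by weak compactness. By uniqueness, $X$ is the solution just constructed.

Take $c_1=1/(10C_1)$. If $\|w\|n(0)\le c_1$, then (6.6) gives $n\le2n(0)$ on $[0,\infty)$. This proves part 2. Smallness of $n(1)$, the convention in [M], works in the same way.

### 6.4. Part 3

Let $w$ be repulsive with $W<\infty$, let $X_0\in\Sigma$, and put $j(t)=\|JX(t)\|_2$. We first derive the pseudoconformal inequality.

For a Schwartz solution, let $f(z)=\|B_z(X,X)\|_2^2$ and $\mathcal D=\operatorname{Im}\langle xX,X'\rangle$. The dilation $X\mapsto\lambda^{1/2}X(\lambda\,\cdot)$ replaces $f(z)$ by $\lambda f(\lambda z)$. The virial identities therefore read
$$\frac d{dt}\|xX\|_2^2=4\mathcal D,\qquad \frac{d\mathcal D}{dt}=2\|X'\|_2^2+\Gamma,$$
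where
$$\Gamma=2\operatorname{Re}\langle(x\partial_x+\tfrac12)X,N(X)\rangle=\frac14\int w(z)\,(zf(z))'\,dz.$$
The density $w$ is a positive superposition of indicators of intervals $(-r,r)$, and $\int_{-r}^r(zf)'\,dz=2rf(r)\ge0$. Hence $\Gamma\ge0$.

Since $j^2+4t^2P=\|xX\|_2^2-4t\mathcal D+4t^2H$, its derivative equals $8tP-4t\Gamma$. As $P\ge0$,
$$j(t)^2\le F(t):=j(0)^2+8\int_0^tsP(s)\,ds.$$
This inequality extends to all $\Sigma$ data by approximation.

By (5.3), $\int_0^\infty P\,dt<\infty$. Thus $F(t)=O(t)$, and (6.1) gives $\|X(t)\|_\infty\to0$. By (6.1) and (6.2),
$$4t^2P(t)\le j(t)^2\int\min\big(z^2\|X(t)\|_\infty^2,\ M|z|\big)\,w(dz).$$
The integral tends to zero by dominated convergence, because $W<\infty$. Hence $F'(t)\le o(1)F(t)/t$, and so $F(t)=O(t^{1/4})$.

Energy conservation bounds $\|X'\|_2$, so $n(t)=O(t^{1/4})$. Also $\Lambda(t)\le t^{-3/2}\int|z|^{1/2}w(dz)$ for $t\ge1$. Thus $\Lambda n$ is integrable on $[0,\infty)$. The inequality $|n'|\le C_1(\Lambda n)n$ now shows that $n$ is bounded.

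The criterion of §6.3 gives surjectivity of $\Omega_+$. Injectivity holds because $X(0)$ determines $X$, and hence $X_+$. ∎

## 7. Proof of Proposition 3

**Part 1.** Let $e_1,e_2\in\mathfrak h$ be orthonormal, and let $\varphi$ be the $L^2$-normalization of $e^{-x^2}(e_1+xe_2)$. Then $\|B_z(\varphi,\varphi)\|_2^2\ge c>0$ for $z\in[1,2]$. For $X_0=(M/L)^{1/2}\varphi(\cdot/L)$, the sign of $w$ gives
$$H\le\frac{M\|\varphi'\|_2^2}{L^2}-\frac{cM^2}{4L}\,|w|([L,2L]).$$
This is negative if $C_*$ is large enough.

Since $|P|\le\|w\|\,\|X\|_4^4\le\|w\|M^{3/2}\|X'\|_2$, the solution is bounded in $H^1$. Suppose it scattered in $L^2$ to $X_+$. Then $X_+\in H^1$, and $X(t)-e^{it\Delta}X_+\to0$ in $L^4$ by interpolation. Free $H^1$ waves tend to zero in $L^4$. Hence $P(t)\to0$, which forces $H\ge0$, a contradiction.

**Part 2.** For this $w$ we have $\omega(t)=O(1/\log t)$. By (2.2), $\langle U,\partial_tU\rangle=-2iP$. Therefore (6.4) gives
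$$\langle X_+,X_+-U(t)\rangle=-2i\int_t^\infty P(s)\,ds+O(\omega(t)^2).\tag{7.1}$$

Let $V(s)=\mathcal F(e^{ix^2/4s}U(s))$, with $\mathcal F$ the unitary Fourier transform. Then
$$X(s,x)=(2is)^{-1/2}e^{ix^2/4s}V(s,x/2s),$$
so
$$\|B_z(X,X)\|_2^2=\frac1{2s}\|B_{z/2s}(V,V)\|_2^2.$$
Moreover $V(s)\to\hat X_+$ in $H^1$, hence in $L^4$.

By the rank assumption, the values of $\hat X_+$ are not all parallel. So the continuous even function $\zeta\mapsto\|B_\zeta(\hat X_+,\hat X_+)\|_2^2$ is not identically zero. Hence there are $0<\zeta_1<\zeta_2$ and $c>0$ such that $\|B_\zeta(V(s),V(s))\|_2^2\ge c$ for all $\zeta\in[\zeta_1,\zeta_2]$ and all large $s$.

Since $w\ge0$, for large $t$ we obtain
$$\int_t^\infty P\,ds\ge\frac c8\int_{2\zeta_2t}^\infty w(z)\int_{z/2\zeta_2}^{z/2\zeta_1}\frac{ds}s\,dz\ge\frac{c'}{\log t}.$$
Together with (7.1), this proves the lower bound.

Finally, if $X_+$ is small in $\Sigma$, we may take $T=0$ in (6.8). Then $\sup_{t\ge0}\|U(t)\|_\Sigma^2\le2\|X_+\|_\Sigma^2$, so these solutions can be arbitrarily small. ∎

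**Cases not covered.** We do not treat unweighted data at the borderline decay $|w(z)|\sim|z|^{-2}$, large-data scattering for repulsive $w$ with $W=\infty$, or wave operators on all of $L^2$.
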